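\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Axis-Parallel RAC Drawings of Degree-8 Graphs\\ by Vertex Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an axis-parallel right angle crossing (apRAC) drawing, edges are polylines and every crossing involves one horizontal and one vertical segment. Angelini, Bekos, Katheder, Kaufmann, Pfister and Ueckerdt proved that every $n$-vertex graph of maximum degree~$8$ has such a drawing with two bends per edge and $O(n^2)$ area, computable in $O(n)$ time.

We give a short, self-contained proof of this theorem. The original argument orders the vertices along the cycles of a $2$-factorization and then repairs conflicts between edges by a case analysis. We insert the vertices one at a time, each next to its median neighbor. The pigeonhole principle shows that one of the two sides of this neighbor is always available, so no conflict arises.
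\end{abstract}

\section{Introduction}

Crossings hinder the reading of a graph drawing less when their angles are large~\cite{HEH14}. This motivates the \emph{right angle crossing} (RAC) drawings of Didimo, Eades and Liotta~\cite{DEL11}, in which edges are polylines that cross only at $90^\circ$. Three bends per edge suffice to draw any graph in this way~\cite{DEL11}, whereas two bends allow only linearly many edges; see~\cite{Toth24}. It is therefore natural to ask which degree bounds guarantee a RAC drawing with two bends per edge.

Such drawings were first obtained for maximum degree~$6$~\cite{ACD11}, and later for $7$-edge-colorable graphs of maximum degree~$7$~\cite{ABKKP22}. Angelini, Bekos, Katheder, Kaufmann, Pfister and Ueckerdt~\cite{apRAC} reached maximum degree~$8$, even in the \emph{axis-parallel} (apRAC) model, where only horizontal and vertical segments may be crossed. Their algorithm takes linear time and uses quadratic area.

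To our knowledge, the proof in~\cite[Section~6]{apRAC} is the only one available. It covers the graph by four directed $2$-factors~\cite{ESW00} and uses two of them to order the vertices along each axis. One special vertex per cycle is removed and put back according to a rule with three cases. Two edges may then compete for the same axis-parallel direction at a vertex, and these conflicts are resolved in two further analyses of three cases each.

\medskip\noindent
We reprove the theorem with the same time and area bounds (Theorem~\ref{thm:main}). The proof is simpler in two respects.
\begin{itemize}
\item The vertex orders come from a single insertion step (Lemma~\ref{lem:insert}), applied to every vertex in turn. This replaces the $2$-factors, the treatment of their cycles and the whole repair phase. The only decomposition left is a split of the edges into two halves along Euler tours.
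\item One rule places all bends. The correctness of the drawing then follows from a look at the coordinates modulo~$8$ and one inequality (Section~\ref{sec:correct}).
\end{itemize}

The geometric framework is that of~\cite{apRAC}: two independent vertex orders, a grid of spacing~$8$, and two shapes of edges. We only move some of the bends by one unit. The two conditions that we impose on the orders are also invariants of that paper, and one of its cases places a special vertex beside a neighbor. Inserting vertices at the median of their neighbors is a known technique for orthogonal drawings and balanced orderings~\cite{BK97,BCGHW05}, and processing a connected graph towards a root is familiar from Lov\'asz's proof of Brooks' theorem~\cite{Lov75}. What we add is that median insertion, on a suitably chosen side, preserves the two conditions. No result of these papers is needed below.

\section{Preliminaries}\label{sec:prelim}

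Graphs are simple unless stated otherwise. In a \emph{$2$-bend apRAC drawing}, the vertices are distinct points of the integer grid, and each edge is a polyline with at most two bends, also on the grid, that passes through no other vertex. Apart from common endpoints, two edges may meet only in points interior to a horizontal segment of one and a vertical segment of the other. As in~\cite{apRAC}, adjacent edges may cross, and two edges may cross more than once. The \emph{area} of a drawing is that of its bounding box. A segment is \emph{oblique} if it is neither horizontal nor vertical.

A \emph{layout} of a graph consists of a left-to-right order of its vertices and a choice of direction for some of its edges, such that:
\begin{enumerate}[label=\textbf{L.\arabic*},ref=L.\arabic*]
\item\label{L1} The endpoints of every undirected edge are consecutive in the order.
\item\label{L2} Every vertex has at most one outgoing edge to its left and at most one to its right.
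\end{enumerate}
A directed edge leads from its \emph{source} to its \emph{target}. We will use the following classical argument, which goes back to Petersen~\cite{Pet91}.

\begin{lemma}\label{lem:split}
The edges of an $n$-vertex graph $G=(V,E)$ of maximum degree at most~$8$ can be partitioned in $O(n)$ time into two spanning subgraphs of maximum degree at most~$4$.
\end{lemma}
\begin{proof}
Since $8n-2|E|$ is even, we can make $G$ $8$-regular by adding dummy edges, allowing loops and parallel edges. A component with $k$ vertices now has an Euler tour of even length~$4k$. Assign the edges of this tour alternately to the two subgraphs. Each of the four passages through a vertex adds one to its degree in each subgraph. Finally, delete the dummy edges.
\end{proof}

\section{Graphs of maximum degree 8 are 2-bend apRAC}

\begin{theorem}[Angelini et al.~\cite{apRAC}]\label{thm:main}
Every $n$-vertex graph $G$ of maximum degree at most~$8$ has a $2$-bend apRAC drawing of area $O(n^2)$, and such a drawing can be computed in $O(n)$ time.
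\end{theorem}

The algorithm has three steps. It splits $G$ by Lemma~\ref{lem:split} into graphs $H_x$ and $H_y$ of maximum degree at most~$4$, computes a layout of each, and turns the two layouts into coordinates.

\subsection{Computing the layouts}

The following lemma is the core of the proof; see Fig.~\ref{fig:main}(a).

\begin{lemma}\label{lem:insert}
Let $H$ be a graph of maximum degree at most~$4$ with at least two vertices, and let $v$ be a vertex of degree at most~$3$. Every layout of $H-v$ can be turned into a layout of $H$ by inserting $v$ into the order and directing or redirecting some edges. The leftmost vertex stays leftmost and gains no outgoing edge.
\end{lemma}
\begin{proof}
If $v$ has at most one neighbor, put $v$ at the right end and direct its edge, if any, away from~$v$.

Otherwise, let $m$ be the second neighbor of $v$ from the left. Since $m$ has at most three neighbors in $H-v$, it has at most one on one of its two sides. Direct the edge to that neighbor, if there is one, away from $m$, and insert $v$ immediately next to $m$ on that side. Leave $vm$ undirected and direct the other edges of $v$ away from~$v$.

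If the insertion separates two consecutive vertices, these are $m$ and a vertex on the chosen side, and an edge between them is now directed. So \ref{L1} holds. Only $m$ and $v$ gain outgoing edges. The vertex $m$ has at most one on the chosen side and gains none on the other. Apart from~$m$, the vertex $v$ has one neighbor to its left and at most one to its right. So \ref{L2} holds. The last claim follows because $m$ is not leftmost.
\end{proof}

\begin{lemma}\label{lem:layout}
Every graph $H$ of maximum degree at most~$4$ has a layout.
\end{lemma}
\begin{proof}
Layouts of components can be concatenated, so assume that $H$ is connected and has an edge. Let $s$ be a leaf of a spanning tree, so that $H-s$ is connected, and let $t$ be a neighbor of~$s$. Set the edge $st$ aside. Start with $s$ alone, and insert the other vertices by Lemma~\ref{lem:insert} in order of non-increasing distance from $t$ in $H-s$. Each vertex has degree at most~$3$ when it is inserted: $t$ lacks the edge $st$, and every other vertex has a neighbor closer to $t$, which comes later. At the end $s$ still has no outgoing edge, so we can add $st$, directed away from~$s$.
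\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,dot/.style={circle,fill,inner sep=1.6pt}]
\node at (-1,2.7) {before};
\node[dot,label=below:$a$] at (0,2.7) {};
\node[dot,label=below:$m$] (m0) at (1.6,2.7) {};
\node[dot,label=below:$w$] (w0) at (3.2,2.7) {};
\node[dot,label=below:$b$] at (4.8,2.7) {};
\draw (m0)--(w0);
\node at (-1,0.6) {after};
\node[dot,label=below:$a$] (a) at (0,0.6) {};
\node[dot,label=below:$m$] (m) at (1.6,0.6) {};
\node[dot,label=below:$v$] (v) at (2.4,0.6) {};
\node[dot,label=below:$w$] (w) at (3.2,0.6) {};
\node[dot,label=below:$b$] (b) at (4.8,0.6) {};
\draw (m)--(v);
\draw[->] (m) to[bend left=50] (w);
\draw[->] (v) to[bend right=60] (a);
\draw[->] (v) to[bend left=60] (b);
\node at (2.4,-0.9) {(a)};
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=0.4]
\draw[gray,dashed] (-4,-4) rectangle (4,4);
\foreach \sg in {-1,1}{
  \foreach \of in {-4,-2,-1,1,2,4}{
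    \draw[blue] (0,0)--(\of,3*\sg)--(\of,5.5*\sg);
    \draw[orange] (0,0)--(3*\sg,\of)--(5.5*\sg,\of);
  }
  \draw[blue] (0,0)--(5.5*\sg,0);
  \draw[orange] (0,0)--(0,5.5*\sg);
}
\fill (0,0) circle (0.25);
\node at (0,-6.6) {(b)};
\end{tikzpicture}
\caption{(a)~Inserting a vertex $v$ with neighbors $a,m,b$ when $w$ is the only neighbor of $m$ to its right. (b)~All routes on which an edge of $H_x$ (blue) or $H_y$ (orange) may leave a vertex. The dashed square has side length~$8$.}
\label{fig:main}
\end{figure}

\subsection{Placing the vertices and bends}

Fix layouts of $H_x$ and $H_y$. If a vertex $w$ is the $i$-th in the former and the $j$-th in the latter, place it at $(x_w,y_w)=(8i,8j)$. We describe the edges of $H_x$; those of $H_y$ are drawn in the same way with the two axes exchanged.

First give every edge $e$ of $H_x$ a \emph{column} $c_e$. The at most four edges with target $w$ get distinct columns among $x_w\pm1$ and $x_w\pm2$. An undirected edge gets the column halfway between its endpoints, which by \ref{L1} is at distance~$4$ from both. Then draw $e$ with one bend for each of its endpoints~$w$, placed at
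\[
\begin{cases}
(c_e,\;y_w) & \text{if $e$ is directed and $w$ is its source,}\\
(c_e,\;y_w\pm3) & \text{otherwise, with the sign pointing towards the other endpoint of $e$.}
\end{cases}
\]
Thus the middle segment of $e$ is vertical, the segment at a source is horizontal, and the segment at any other endpoint is oblique; see Fig.~\ref{fig:main}(b).

\subsection{Correctness}\label{sec:correct}

\paragraph{Axis-parallel segments.}
The columns are pairwise distinct and congruent to $\pm1$, $\pm2$ or $4$ modulo~$8$. Every vertical segment other than the middle segments of $H_x$ starts at the source of an edge of $H_y$ and points to the side of its target. Hence, by \ref{L2}, a vertical line $x=c$ contains
\begin{itemize}[nosep]
\item at most two segments if it passes through a vertex, and these start at that vertex in opposite directions;
\item no segment if $c\equiv\pm3\pmod 8$;
\item at most one segment otherwise.
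\end{itemize}
The same holds for horizontal lines. So axis-parallel segments neither overlap nor pass through vertices.

Now let $p$ be a bend of an edge $e$, say of $H_x$. The vertical line through $p$ contains only the middle segment of~$e$. The horizontal line through $p$ either contains no segment, or it passes through the source of $e$, and then its only segment on the side of $p$ belongs to~$e$. So $p$ lies on no axis-parallel segment of another edge. Therefore axis-parallel segments of different edges meet only in a common vertex or in a proper right angle crossing.

\paragraph{Oblique segments.}
We show that the interior of an oblique segment $\sigma$ meets no vertex and no other segment. Move the origin to the vertex $w$ at which $\sigma$ starts. By symmetry, $\sigma$ ends at $(k,\pm3)$ with $|k|\in\{1,2,4\}$. Its interior lies in the open square $B=(-4,4)^2$, which meets no other vertex and no oblique segment starting at another vertex. The oblique segments at $w$ end in distinct points of the form $(k,\pm3)$ or $(\pm3,k)$ with $|k|\in\{1,2,4\}$, and these points lie on distinct rays from~$w$.

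An axis-parallel segment that meets $B$ either lies on a coordinate axis or is the middle segment of an edge with target~$w$. In the latter case it lies in
\[
\{|x|\le2,\ |y|\ge3\}\qquad\text{or in}\qquad\{|y|\le2,\ |x|\ge3\}.
\]
An interior point $(x,y)$ of $\sigma$ satisfies $0<|y|<3$ and $0<|x|\le\frac43|y|$. So it avoids the axes and the first set, and it avoids the second because $\frac43\cdot2<3$.

\medskip
Every point of an edge is a vertex, is interior to an oblique segment, or lies on an axis-parallel segment. Hence the drawing is $2$-bend apRAC.

\subsection{Area and running time}

All coordinates are integers between $6$ and $8n+2$, so the area is $O(n^2)$. The split of $G$ and the computation of the coordinates take $O(n)$ time. It remains to implement Lemma~\ref{lem:layout} in linear time.

We keep the order in a doubly linked list and record for each edge which endpoint is the left one; this never changes. An insertion then takes constant time once we know the relative order of the at most three neighbors of $v$ that are present. An order-maintenance structure~\cite{DS87} would provide this, but a second list is enough.

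Compute the distances from $t$ in $H-s$ by breadth-first search, and color $H$ greedily with five colors. Insert the vertices at each distance $d$ in five batches, one per color. Meanwhile, keep a second list with only the inserted vertices at distance $d$ or $d+1$, in their current order. Before each batch, number this list from left to right. A batch is an independent set, so every neighbor of $v$ that is present is either numbered or is the leftmost vertex~$s$. Thus these neighbors can be compared in constant time, and $v$ is inserted into both lists, next to $m$ or at the right end. Each vertex stays in the second list for at most ten batches, so numbering and pruning this list take linear time in total. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion and Open Problems}

The degree-$8$ theorem comes down to the fact that a vertex with at most three neighbors has at most one of them on one side. Lemma~\ref{lem:layout} does not extend to maximum degree~$5$. In a layout on $n\ge2$ vertices, at most $n-1$ edges join consecutive vertices, and by \ref{L2} at most $n-2$ of the others point in each direction. This allows at most $13$ edges for $n=6$, so $K_6$ has no layout. The following questions remain.
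\begin{itemize}
\item Is every graph of maximum degree~$9$ a $2$-bend apRAC graph? By the example above, an arbitrary split into graphs of maximum degree $4$ and~$5$ will not suffice for our method.
\item Like those of~\cite{apRAC}, our drawings may contain two edges with more than one common point. Can this be avoided for all graphs of maximum degree~$8$?
\end{itemize}

\end{document}
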